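\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\re}{r_k^{\mathrm{(e)}}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Sharp tolerances for inexact inner products in GMRES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much the GMRES residual can grow when the inner products
of the modified Gram--Schmidt process are inexact.
For every matrix of errors and every history of computed residual norms,
we give upper and lower bounds on the worst-case growth that agree to leading order.
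It follows that, for $k$ steps and accuracy parameter $\epsilon$, the tolerances of
Gratton, Simon, Titley-Peloquin and Toint can be enlarged by a factor of order
$\sqrt{k/\log(1/\epsilon)}$.
We also give a threshold that uses no information from future steps,
allows inexact normalization, and cannot be enlarged by more than a constant factor.
The same argument sharpens the standard bound on the residual gap
for inexact matrix-vector products.
\end{abstract}

{\small\textbf{\textit{AMS Subject Codes---}} 65F10, 65F25, 65G50}

\section{Introduction}

Low precision arithmetic is useful in an iterative solver only if one knows
how much error each step can absorb.
For the inner products in GMRES~\cite{SS86}, this question was studied by
Gratton, Simon, Titley-Peloquin and Toint~\cite{GSTT19,GSTT22}.
Let $H_k$ be the computed Hessenberg matrix, $\tau_k$ the residual norm of the
small least squares problem, $r_k$ the true residual, and $\re$ the residual of exact GMRES.
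Theorem~1 of~\cite{GSTT19} assumes that the Arnoldi vectors are normalized exactly and that,
for some $\epsilon\in(0,1)$, the errors in the inner products at steps $j\le k$ satisfy
\be\label{eq:old}
|\eta_{ij}|\le\frac{\phi_j\,\epsilon\,\smin(H_k)}{\sqrt2}\,\frac{\|b\|}{\tau_{j-1}}
\ee
with $\sum_{j=1}^k\phi_j^2\le1$. Its conclusion is that
\be\label{eq:alt}
\text{either}\quad \|r_k\|\le\sqrt3\,\|\re\|
\qquad\text{or}\quad \tau_k\le6k\epsilon\|b\|.
\ee
(Norms are Euclidean or spectral throughout. Our comparisons are with the
preprint~\cite{GSTT19}; we have not checked them against the text of the journal
article~\cite{GSTT22}.)

In this paper we identify the quantity that governs the effect of such errors.
It is a number $\nu_k$, defined in~\eqref{eq:nu} from the errors,
$\smin(H_k)$ and $\tau_0,\dots,\tau_{k-1}$.
With exact normalization we prove that $\|r_k-\re\|\le2\sqrt2\,\nu_k$ at every step,
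however large the errors are. Moreover, if $\delta=\nu_k/\tau_{k-1}\le1/10$, then
\be\label{eq:sharp}
(1-5\delta)\,\nu_k\ \le\ \sup\big(\|r_k\|-\|\re\|\big)\ \le\ (1+7\delta)\,\nu_k ,
\ee
where the supremum is over all linear systems that produce the same
$\smin(H_k)$ and $\tau_0,\dots,\tau_{k-1}$ under the same errors.

One consequence is that the weights in~\eqref{eq:old} need not shrink as $k$ grows.
For example, if $\epsilon\ge2^{-52}$, then~\eqref{eq:alt} holds with $\phi_j=0.4$
for all $j$ and $k$.
We also justify two steps that are left as heuristics in~\cite{GSTT19}:
replacing $\smin(H_k)$ by $\smin(A)$, and normalizing the Arnoldi vectors inexactly.

Like~\cite{GSTT19}, we start from Bj\"orck's identity for modified Gram--Schmidt~\cite{Bj67}
and from the principle that orthogonality is lost only as the residual
decreases~\cite{GRS97,PRS06}.
The theory of inexact matrix-vector products~\cite{SiSz03,vdES04,GGL07}
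bounds the entries of the least squares solution one at a time,
as do~\cite{GSTT19} and recent work such as~\cite{HEGP26}.
Our improvement comes from bounding all its trailing blocks,
and~\eqref{eq:sharp} shows that this loses nothing to leading order.
Sharp worst-case bounds for a different source of error, inexact preconditioning,
can be found in~\cite{GN26}.

Section~\ref{sec:gmres} describes the algorithm and the effect of a nonorthogonal basis.
Section~\ref{sec:IP} contains the upper bounds for inexact inner products, and
Section~\ref{sec:mv} adds inexact matrix-vector products.
Examples attaining the bounds are constructed in Section~\ref{sec:ex}.

\section{GMRES with a nonorthogonal basis}\label{sec:gmres}

Let $A\in\R^{n\times n}$ be nonsingular and let $b\ne0$.
We consider Algorithm~\ref{alg}, in which only lines~5 and~8 are inexact.

\begin{algorithm}[ht]
\caption{Arnoldi algorithm with inexact inner products}\label{alg}
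\begin{algorithmic}[1]
\STATE $\beta=\|b\|$, \ $v_1=b/\beta$
\FOR{$j=1,2,\dots$}
\STATE $w_j^{(0)}=Av_j$
\FOR{$i=1,\dots,j$}
\STATE $h_{ij}=v_i^Tw_j^{(i-1)}+\eta_{ij}$
\STATE $w_j^{(i)}=w_j^{(i-1)}-h_{ij}v_i$
\ENDFOR
\STATE $h_{j+1,j}=$ a positive approximation of $\|w_j^{(j)}\|$
\STATE $v_{j+1}=w_j^{(j)}/h_{j+1,j}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

We measure the error in line~8 by extending line~5 to $i=j+1$:
$$
\eta_{j+1,j}=h_{j+1,j}-v_{j+1}^Tw_j^{(j)}
=\frac{h_{j+1,j}^2-\|w_j^{(j)}\|^2}{h_{j+1,j}} .
$$
To first order this is twice the absolute error in the norm.
\emph{Exact normalization} means that every $\eta_{j+1,j}$ is zero.
If $w_k^{(k)}=0$ the algorithm ends at step $k$; we then put
$h_{k+1,k}=\eta_{k+1,k}=0$ and let $v_{k+1}$ be any unit vector.

After $k$ steps we have $V_{k+1}=[v_1,\dots,v_{k+1}]$ and an upper Hessenberg
$H_k\in\R^{(k+1)\times k}$ with
\be\label{eq:arn}
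AV_k=V_{k+1}H_k,\qquad V_{k+1}^TV_{k+1}=I+F_k,
\ee
where the second equation defines $F_k$.
The columns of $V_k$ span the Krylov subspace $\mathcal K_k(A,b)$,
even when they are linearly dependent.
Put $\sigma_k=\smin(H_k)$, which is positive if $h_{k+1,k}>0$.
Let $y_k$ minimize $\|\beta e_1-H_ky\|$, and set
$$
t_k=\beta e_1-H_ky_k,\qquad \tau_k=\|t_k\|,\qquad x_k=V_ky_k,\qquad r_k=b-Ax_k .
$$
Then $r_k=V_{k+1}t_k$ and $\beta=\tau_0\ge\dots\ge\tau_k$, with $\tau_{k-1}>0$.
The exact GMRES residual $\re$ is the shortest vector in $b+A\mathcal K_k(A,b)$.
Therefore
\be\label{eq:proj}
r_k-\re=P_kr_k ,
\ee
where $P_k$ is the orthogonal projector onto the range of $V_{k+1}H_k$.

The following lemma rests on Wielandt's inequality~\cite[Section~7.4]{HJ13}.
This lemma and those of the next section are proved in the appendix.

\begin{lemma}\label{lem:W}
Let $f=\|F_k\|$. Then $\|r_k\|\le\sqrt{1+f}\,\tau_k$ and
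$\|r_k-\re\|\le\sqrt2\,f\,\tau_k$. If $f<1$, then also
$$
\|\re\|\ge\sqrt{1-f^2}\,\|r_k\|,\qquad \|\re\|\ge\sqrt{1-f}\,\tau_k .
$$
\end{lemma}

\section{GMRES with inexact inner products}\label{sec:IP}

\subsection{Preliminary results}

Let $N_k\in\R^{(k+1)\times k}$ be the upper Hessenberg matrix of the errors $\eta_{ij}$.
Let $U_k$ be the upper triangular part of $F_k$, including its diagonal $\Delta_k$. Then
\be\label{eq:bj}
F_k=U_k+U_k^T-\Delta_k,\qquad U_ke_1=0,\qquad U_kH_k=-N_k .
\ee
With exact normalization $\Delta_k=0$, and the last equation is the form of
Bj\"orck's identity used in~\cite{GSTT19}. The general case is verified in the appendix.

For $z\in\R^k$ write $z_{j:k}=(z_j,\dots,z_k)^T$.
Given $\beta=\tau_0\ge\dots\ge\tau_{k-1}>0$ and a matrix $M$ with $k$ columns, define
$$
\Y_k=\big\{z\in\R^k:\ \|z_{j:k}\|\le\tau_{j-1},\ j=1,\dots,k\big\},
\qquad
\Phi_k(M)=\max_{z\in\Y_k}\|Mz\| .
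$$
To estimate this norm we use $D_k=\diag(\tau_0,\dots,\tau_{k-1})$ and
\be\label{eq:Lam}
\Lambda_k=1+\sum_{j=1}^{k-1}\Big(1-\frac{\tau_j^2}{\tau_{j-1}^2}\Big)
\ \le\ \min\Big\{k,\ 1+2\ln\frac{\beta}{\tau_{k-1}}\Big\}.
\ee
The inequality holds because $1-x\le\min\{1,-\ln x\}$ for $x\in(0,1]$.

\begin{lemma}\label{lem:Phi}
For every matrix $M$ with $k$ columns,
$$
\tau_{k-1}\|M\|\ \le\ \Phi_k(M)\ \le\
\min\Big\{\sum_{j=1}^k\tau_{j-1}\|Me_j\|,\ \ \sqrt{\Lambda_k}\,\|MD_k\|\Big\}.
$$
\end{lemma}

The next lemma concerns only the least squares problems.
Its first assertion is a block form of the bound $|e_j^Ty_k|\le\tau_{j-1}/\sigma_k$
of~\cite{SiSz03,vdES04}, and is obtained by the argument given for that bound
in~\cite{GSTT19}.
The second takes the place of the scaled total least squares estimate in~\cite{GSTT19}.

\begin{lemma}\label{lem:tail}
Let $H_k\in\R^{(k+1)\times k}$ be any upper Hessenberg matrix
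with $\sigma_k>0$ and $\tau_{k-1}>0$. Then $\sigma_ky_k\in\Y_k$.
Moreover, if $Ue_1=0$ and $UH_k=-N$, then
$$
\tau_k\|U\|\le\Phi_k(N)/\sigma_k .
$$
\end{lemma}

For the lower bound we need a second description of $\Y_k$.
It is provided by the finite-dimensional case of an interpolation theorem of
Lance~\cite{La69}.

\begin{lemma}\label{lem:lance}
Let $\gamma,z\in\R^k$. There is an upper triangular $X$ with $\|X\|\le1$ and $X\gamma=z$
if and only if $\|z_{j:k}\|\le\|\gamma_{j:k}\|$ for $j=1,\dots,k$.
\end{lemma}

\subsection{Bounding the distance to exact GMRES}

The effect of the errors on step $k$ is measured by
\be\label{eq:nu}
\nu_k=\Phi_k(N_k)/\sigma_k .
\ee

\begin{theorem}\label{thm:main}
Suppose that $k$ steps of Algorithm~\ref{alg} are carried out with arbitrary errors,
and that $\sigma_k>0$. Let $\mu=2$ if the normalization is exact, and $\mu=3$ otherwise.
\begin{enumerate}
\item[(a)] We have
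\be\label{eq:main}
\|F_k\|\,\tau_k\le\mu\nu_k,\qquad \|r_k-\re\|\le\sqrt2\,\mu\nu_k .
\ee
If $\tau_k>\mu\nu_k$, then
\be\label{eq:ratio}
1\le\frac{\|r_k\|}{\|\re\|}\le\Big(1-\frac{\mu^2\nu_k^2}{\tau_k^2}\Big)^{-1/2}.
\ee
\item[(b)] If the normalization is exact and $\delta=\nu_k/\tau_{k-1}\le1/10$, then
$$
\|r_k\|\le\|\re\|+(1+7\delta)\,\nu_k .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:bj} and Lemma~\ref{lem:tail}, $\tau_k\|U_k\|\le\nu_k$.
Since $\|\Delta_k\|\le\|U_k\|$, and $\Delta_k=0$ for exact normalization,
we have $f=\|F_k\|\le\mu\|U_k\|$.
This proves the first inequality in~\eqref{eq:main}.
The rest of (a) follows from Lemma~\ref{lem:W}.

For (b), suppose first that $\tau_k>5\nu_k$. Then $f<2/5$, and Lemma~\ref{lem:W} gives
$$
\|r_k\|-\|\re\|\le f^2\|r_k\|\le f\sqrt{1+f}\,(f\tau_k)
\le\tfrac45\sqrt{\tfrac75}\,\nu_k\le\nu_k .
$$
Now suppose that $\tau_k\le5\nu_k$.
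Let the columns of $Q$ be an orthonormal basis of the range of $H_k$,
and put $B=V_{k+1}Q$.
From $U_kH_k=-N_k$ and Lemma~\ref{lem:Phi},
$$
\|U_kQ\|\le\|N_k\|/\sigma_k\le\nu_k/\tau_{k-1}=\delta .
$$
Hence the eigenvalues of $B^TB=I+Q^T(U_k+U_k^T)Q$ are at least $1-2\delta$.
Since $Q^Tt_k=0$,
$$
\|B^Tr_k\|=\|Q^TU_kt_k+(U_kQ)^Tt_k\|\le\nu_k+\delta\tau_k\le(1+5\delta)\nu_k .
$$
The projector in~\eqref{eq:proj} is $B(B^TB)^{-1}B^T$, so
$$
\|r_k-\re\|\le\frac{1+5\delta}{\sqrt{1-2\delta}}\,\nu_k\le(1+7\delta)\nu_k .
$$
The last step uses
$(1+7\delta)^2(1-2\delta)-(1+5\delta)^2=\delta(2-4\delta-98\delta^2)\ge0$.
\end{proof}

The second bound in~\eqref{eq:main} compares the residual vectors themselves,
and it remains true after orthogonality has been completely lost.
While $\tau_k$ is well above $\nu_k$, \eqref{eq:ratio} shows that the errors
affect the residual norm only to second order.
The set $\Y_k$ is invariant under changes of sign, so $|N_k|\le T$ entrywise implies
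$\Phi_k(N_k)\le\Phi_k(T)$.
The theorem thus applies to any matrix $T$ of tolerances.
For those in~\eqref{eq:old} it gives the following.

\begin{corollary}\label{cor}
Suppose that the normalization is exact, $\sigma_k>0$, and~\eqref{eq:old} holds
with $\epsilon\in(0,1)$ and positive weights $\phi_j$.
\begin{enumerate}
\item[(a)] If $\sum_j\phi_j^2\le1$, or if $\max_j\phi_j^2\le1/\Lambda_k$, then
$\|r_k-\re\|\le2k\epsilon\|b\|$, and~\eqref{eq:alt} holds with $1.03$ in place of $\sqrt3$.
\item[(b)] The alternative~\eqref{eq:alt} holds whenever
$$
\max_j\phi_j^2\le\frac{12}{\min\{k,\ 1+2\ln(1/\epsilon)\}} .
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Column $j$ of $N_kD_k$ has at most $j$ nonzero entries,
each of modulus at most $\phi_j\epsilon\sigma_k\beta/\sqrt2$.
We use the Cauchy--Schwarz inequality in the first upper bound of Lemma~\ref{lem:Phi}
and the Frobenius norm in the second. This gives
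$$
\nu_k^2\le\tfrac12\,m\,(k\epsilon\beta)^2,\qquad
m=\min\Big\{\sum_j\phi_j^2,\ \Lambda_k\max_j\phi_j^2\Big\}.
$$
If $\tau_k>6k\epsilon\beta$, then $4\nu_k^2/\tau_k^2\le m/18$.
In (a) we have $m\le1$, and the claims follow from~\eqref{eq:main},
\eqref{eq:ratio} and $\sqrt{18/17}<1.03$.
In (b), $\tau_k>6k\epsilon\beta$ implies $\tau_{k-1}>\epsilon\beta$,
so $m\le12$ by~\eqref{eq:Lam}. The ratio in~\eqref{eq:ratio} is then at most $\sqrt3$.
\end{proof}

Part (a) contains Theorem~1 of~\cite{GSTT19}.
That theorem allows equal weights only up to $k^{-1/2}$, whereas part (b) allows
$\phi_j=0.4$ for every $k$ when $\epsilon\ge2^{-52}$, since then $1+2\ln(1/\epsilon)<75$.

\subsection{Practical considerations}

A tolerance for step $j$ can be used only if it is known at step $j$,
and $\sigma_k$ is not.
The inequality $\sigma_k\ge\smin(A)$ of exact arithmetic relies on orthonormality.
We now show that it survives, up to a factor of $2$, for as long as it is needed.
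For inexact matrix-vector products, thresholds based on $\smin(A)$
were justified in~\cite{GGL07}.

\begin{theorem}\label{thm:rule}
Let $0<\hs\le\smin(A)$, $\epsilon\in(0,1)$, $K\in\{1,2,\dots\}\cup\{\infty\}$ and
$\Lambda=\min\{K,\,1+2\ln(1/\epsilon)\}$.
Run Algorithm~\ref{alg} until $\tau_k\le\epsilon\|b\|$ or $k=K$, with
\be\label{eq:rule}
|\eta_{ij}|\le\frac1{36}\,\frac{\epsilon\,\hs}{(j+1)\sqrt\Lambda}\,\frac{\|b\|}{\tau_{j-1}},
\qquad i=1,\dots,j+1 .
\ee
Then at every step $k$ that is carried out, including the last,
\be\label{eq:ind}
\sigma_k\ge\hs/2,\qquad \|F_k\|\,\tau_k\le\epsilon\|b\|/3,
\ee
and
\be\label{eq:close}
\|r_k-\re\|\le\epsilon\|b\|/2 .
\ee
If $\|\re\|\le0.8\,\epsilon\|b\|$, the test $\tau_k\le\epsilon\|b\|$ is met.
When the test is met, $\|r_k\|\le1.2\,\epsilon\|b\|$.
\end{theorem}

\begin{proof}
Let $C\in\R^{(k+1)\times k}$ have entries $1/(j+1)$ for $i\le j+1$ and zeros elsewhere.
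Hardy's inequality~\cite[Theorem~326]{HLP52},
$$
\sum_m\Big(\frac{|z_1|+\dots+|z_m|}{m}\Big)^2\le4\sum_mz_m^2,
$$
shows that $\|C^T\|\le2$.
By~\eqref{eq:rule}, it follows that $\|N_kD_k\|\le\epsilon\hs\beta/(18\sqrt\Lambda)$.
If step $k$ is carried out, then $k\le K$ and $\tau_{k-1}>\epsilon\beta$,
so $\Lambda_k\le\Lambda$. Lemma~\ref{lem:Phi} gives
\be\label{eq:Nb}
\Phi_k(N_k)\le\epsilon\hs\beta/18,\qquad \|N_k\|\le\hs/18 .
\ee

We prove~\eqref{eq:ind} by induction.
We have $\|F_{k-1}\|\le1/3$: for $k=1$ because $F_0=0$, and for $k>1$
by the induction hypothesis and $\tau_{k-1}>\epsilon\beta$.
Choose a unit vector $z$ such that $a=H_kz$ has norm $\sigma_k$. Then
\be\label{eq:low}
\|V_{k+1}a\|\ge\tfrac34\hs ,
\ee
because $V_{k+1}a=AV_kz$ and $\|V_kz\|\ge\sqrt{2/3}$.
On the other hand, $U_ka=-N_kz$, and the diagonal entries $\|v_i\|^2-1$ of $\Delta_k$
are at least $-1$. Hence
$$
\|V_{k+1}a\|^2=\|a\|^2-2a^TN_kz-a^T\Delta_ka\le2\sigma_k^2+\sigma_k\hs/9 .
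$$
If $\sigma_k<\hs/2$, the right side is less than
$\frac59\hs^2<\frac9{16}\hs^2$, contrary to~\eqref{eq:low}.
Thus $\sigma_k\ge\hs/2$, and $\nu_k\le\epsilon\beta/9$ by~\eqref{eq:Nb}.
Now~\eqref{eq:main} with $\mu\le3$ completes the induction and proves~\eqref{eq:close}.

If $\tau_k>\epsilon\beta$, then $\|F_k\|<1/3$, and Lemma~\ref{lem:W} gives
$\|\re\|\ge\sqrt{2/3}\,\tau_k>0.8\,\epsilon\beta$.
If $\tau_k\le\epsilon\beta$, then
\be\label{eq:stop}
\|V_{k+1}t_k\|^2\le\tau_k^2+\|F_k\|\tau_k^2\le\tfrac43\,\epsilon^2\beta^2 ,
\ee
which gives the last assertion.
\end{proof}

With $K=\infty$, the threshold~\eqref{eq:rule} requires no bound on the number of steps.
We have not optimized the constant $1/36$, but Section~\ref{sec:opt} shows that
the threshold cannot be multiplied by more than an absolute constant.

\section{Incorporating inexact matrix-vector products}\label{sec:mv}

Suppose that line~3 of Algorithm~\ref{alg} is replaced by $w_j^{(0)}=Av_j+d_j$,
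and let $E_k=[d_1,\dots,d_k]$. The first equation in~\eqref{eq:arn} becomes
$$
AV_k+E_k=V_{k+1}H_k .
$$
The proofs of~\eqref{eq:bj} and of the inequality $\|F_k\|\tau_k\le\mu\nu_k$
do not involve $A$, so both remain valid.
The search space is no longer $\mathcal K_k(A,b)$, and we make no comparison with $\re$.

\subsection{Bounding the residual gap}

\begin{proposition}\label{prop:gap}
If $\sigma_k>0$, then
$$
\|r_k-V_{k+1}t_k\|\le\frac{\Phi_k(E_k)}{\sigma_k}
\le\frac{\sqrt{\Lambda_k}}{\sigma_k}\Big(\sum_{j=1}^k\tau_{j-1}^2\|d_j\|^2\Big)^{1/2}.
$$
\end{proposition}

\begin{proof}
We have $r_k-V_{k+1}t_k=E_ky_k$, and $\sigma_ky_k\in\Y_k$ by Lemma~\ref{lem:tail}.
For the second inequality use Lemma~\ref{lem:Phi} and $\|E_kD_k\|\le\|E_kD_k\|_F$.
\end{proof}

The other upper bound in Lemma~\ref{lem:Phi} recovers the estimate
$\sigma_k^{-1}\sum_j\tau_{j-1}\|d_j\|$ of~\cite{SiSz03,vdES04,GSTT19}.
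For the usual relaxation $\|d_j\|\le\zeta\sigma_k/\tau_{j-1}$ that estimate is $k\zeta$,
while Proposition~\ref{prop:gap} gives $\sqrt{k\Lambda_k}\,\zeta$.

\subsection{A combined strategy}

\begin{theorem}\label{thm:both}
In the setting of Theorem~\ref{thm:rule}, let $K$ be finite and
allow errors in the matrix-vector products with
$$
\|d_j\|\le\frac{\epsilon\,\hs}{18\sqrt{K\Lambda}}\,\frac{\|b\|}{\tau_{j-1}} .
$$
Then~\eqref{eq:ind} and $\|r_k-V_{k+1}t_k\|\le\epsilon\|b\|/9$
hold at every step that is carried out.
When the test $\tau_k\le\epsilon\|b\|$ is met, $\|r_k\|\le1.3\,\epsilon\|b\|$.
If $K\ge n$, the test is met within $n$ steps.
\end{theorem}

\begin{proof}
Since $\|E_kD_k\|_F\le\epsilon\hs\beta/(18\sqrt\Lambda)$,
the bounds~\eqref{eq:Nb} hold for $E_k$ as well as for $N_k$.
The induction proving~\eqref{eq:ind} used $A$ only in~\eqref{eq:low},
which is still true because
$$
\|V_{k+1}a\|=\|AV_kz+E_kz\|\ge\big(\sqrt{2/3}-1/18\big)\hs>\tfrac34\hs .
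$$
Proposition~\ref{prop:gap} then bounds the gap by $\epsilon\beta/9$.
When the test is met, \eqref{eq:stop} gives
$\|r_k\|\le(\sqrt{4/3}+1/9)\epsilon\beta<1.3\,\epsilon\beta$.
If $h_{k+1,k}=0$, then $\sigma_k>0$ implies $\tau_k=0$, so the test is met.
Finally, $\tau_n>\epsilon\beta$ would imply $\|F_n\|<1$,
which is impossible for $n+1$ vectors in $\R^n$.
\end{proof}

\section{Worst-case examples}\label{sec:ex}

\subsection{Attaining the bound for given errors and residual norms}

We return to exact matrix-vector products.
Together with Theorem~\ref{thm:main}(b), the next theorem proves~\eqref{eq:sharp}.
Its proof prescribes residual norms through the orthogonal factor of the
Hessenberg matrix, an idea that goes back to~\cite{GS94}.

\begin{theorem}\label{thm:low}
Let $\tau_0\ge\dots\ge\tau_{k-1}>0$ and $\sigma>0$.
Let $N=(\eta_{ij})\in\R^{(k+1)\times k}$ be nonzero, with $\eta_{ij}=0$ for $i>j$.
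Put $\nu=\Phi_k(N)/\sigma$ and suppose that $\delta=\nu/\tau_{k-1}\le1/10$.
Then there are $A\in\R^{k\times k}$ and $b\in\R^k$, with $\smin(A)\ge(1-4\delta)\sigma$,
for which Algorithm~\ref{alg} with errors $N$ produces the given
$\tau_0,\dots,\tau_{k-1}$ and
$$
\sigma_k=\sigma,\qquad \re=0,\qquad \|r_k\|\ge(1-5\delta)\,\nu .
$$
\end{theorem}

\begin{proof}
We first choose the Hessenberg matrix, leaving one parameter free.
Identity~\eqref{eq:bj} then dictates the Gram matrix of the Arnoldi vectors,
and we choose the parameter so that these vectors fit in $\R^k$.

\emph{The Hessenberg matrix.}
Let $\beta=\tau_0$, let $\gamma_j=(\tau_{j-1}^2-\tau_j^2)^{1/2}$ for $j<k$,
and let $\gamma_k=\tau_{k-1}$, so that $\|\gamma_{j:k}\|=\tau_{j-1}$.
By Lemma~\ref{lem:lance}, $\Y_k$ consists of the vectors $X\gamma$ with $X$
upper triangular and $\|X\|\le1$.
Take an $X$ that attains $\Phi_k(N)$, perturb it within this class to make it nonsingular,
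and scale it up to have norm $1$.
In this way we obtain a nonsingular upper triangular $X$ with $\|X\|=1$ such that
\be\label{eq:p}
p=\frac{NX\gamma}{\sigma\tau_{k-1}}
\qquad\text{satisfies}\qquad (1-\delta)\delta\le\|p\|\le\delta .
\ee
Let $s\in(0,2\delta]$ and $\tau_k=s\tau_{k-1}$. For $j=1,\dots,k$ put
$s_j=\tau_j/\tau_{j-1}$, $c_j=(1-s_j^2)^{1/2}$ and $\omega_j=\operatorname{sign}X_{jj}$.
Define vectors in $\R^{k+1}$ by $u_0=e_1$ and
\be\label{eq:giv}
q_j=c_ju_{j-1}+\omega_js_je_{j+1},\qquad u_j=s_ju_{j-1}-\omega_jc_je_{j+1}.
\ee
By induction, $q_1,\dots,q_j,u_j$ is an orthonormal basis of the span of
$e_1,\dots,e_{j+1}$, and
\be\label{eq:exp}
\beta e_1=\sum_{l=1}^j\tau_{l-1}c_l\,q_l+\tau_ju_j .
\ee
Let $Q=[q_1,\dots,q_k]$ and $H=\sigma QX^{-1}$.
This matrix is upper Hessenberg with positive subdiagonal, and $\smin(H)=\sigma$.
Its first $j$ columns have the same span as $q_1,\dots,q_j$.
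By~\eqref{eq:exp}, its least squares residual norms are $\tau_0,\dots,\tau_k$,
and $t_k=\tau_ku_k$.

\emph{The Gram matrix.}
The matrix
$$
U=-[0,N]\,[\beta e_1,H]^{-1}=\begin{bmatrix}U'&g\\0&0\end{bmatrix},
\qquad U'\in\R^{k\times k},
$$
is strictly upper triangular, depends continuously on $s$,
and satisfies $Ue_1=0$ and $UH=-N$.
We claim that $\|U'\|\le\delta$. If $k=1$, then $U'=0$.
Otherwise let $H'$ and $N'$ be the leading $k\times(k-1)$ blocks of $H$ and $N$.
Then $U'H'=-N'$ and $\smin(H')\ge\sigma$.
Also $\Phi_{k-1}(N')\le\Phi_k(N)$, since appending a zero maps $\Y_{k-1}$ into $\Y_k$.
Lemma~\ref{lem:tail} now gives $\tau_{k-1}\|U'\|\le\nu$, as claimed.
Thus $G=I_k+U'+U'^T$ has its eigenvalues in $[1-2\delta,1+2\delta]$.

Equation~\eqref{eq:exp} with $j=k-1$ gives
$\beta e_1-Q\gamma=\tau_{k-1}(u_{k-1}-q_k)$.
Multiplying by $U$ and using $UQ=-NX/\sigma$, we find
$$
p=U(u_{k-1}-q_k)=(1-c_k)Uu_{k-1}-\omega_ks\,Ue_{k+1}.
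$$
The last entry of $u_{k-1}$ is zero, so $\|Uu_{k-1}\|\le\delta$.
Since $1-c_k\le s^2\le4\delta^2$, it follows from~\eqref{eq:p} that
\be\label{eq:g}
\delta(1-\delta-4\delta^2)\le s\|g\|\le\delta(1+4\delta^2).
\ee
Hence $g^TG^{-1}g\to\infty$ as $s\to0$, while at $s=2\delta$
$$
g^TG^{-1}g\le\frac{(1/2+2\delta^2)^2}{1-2\delta}<1 .
$$
By continuity we can fix $s\in(0,2\delta)$ with $g^TG^{-1}g=1$.

\emph{The linear system.}
Set
$$
V_k=G^{1/2},\qquad v_{k+1}=G^{-1/2}g,\qquad A=V_{k+1}HV_k^{-1},\qquad b=\beta v_1 .
$$
Then $V_{k+1}^TV_{k+1}=I+U+U^T$, so all the $v_i$ are unit vectors.
Algorithm~\ref{alg} with errors $N$ reproduces $V_{k+1}$ and $H$.
Indeed, suppose that $w_j^{(i-1)}=\sum_{l=i}^{j+1}h_{lj}v_l$,
as is the case for $i=1$. Then line~5 returns
$$
v_i^Tw_j^{(i-1)}+\eta_{ij}=h_{ij}+(UH)_{ij}+\eta_{ij}=h_{ij},
$$
and line~6 gives the same formula with $i+1$ in place of $i$.
The loop ends with $w_j^{(j)}=h_{j+1,j}v_{j+1}$, whose norm is $h_{j+1,j}$.

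For a unit vector $z$, the last entry of $Qz$ has modulus at most $s$,
and its first $k$ entries have norm at least $c_k\ge\sqrt{1-4\delta^2}$.
Since $A=\sigma V_{k+1}QX^{-1}V_k^{-1}$,
$$
\smin(A)\ge\sigma\,\frac{c_k\sqrt{1-2\delta}-s}{\sqrt{1+2\delta}}\ge(1-4\delta)\sigma .
$$
In particular $A$ is nonsingular of order $k$, so $\re=0$.

Finally, $g^TG^{-1}g=1$ implies $\|g\|\le\sqrt{1+2\delta}\le1+\delta$.
By~\eqref{eq:g} and $\delta\le1/10$, we get $s\ge\delta(1-2.4\,\delta)$.
By~\eqref{eq:giv},
$$
\|V_{k+1}u_k\|\ge c_k-s\sqrt{1+2\delta}\ge1-4\delta^2-2\delta(1+\delta)\ge1-2.6\,\delta .
$$
Therefore
$\|r_k\|=s\tau_{k-1}\|V_{k+1}u_k\|\ge(1-5\delta)\delta\tau_{k-1}=(1-5\delta)\nu$.
\end{proof}

\subsection{Sharpness of the threshold}\label{sec:opt}

\begin{proposition}\label{prop:opt}
Let $K=k\ge2$ and $0<\epsilon\le1/400$.
If the constant $1/36$ in~\eqref{eq:rule} is replaced by $18$,
then~\eqref{eq:close} fails at step $k$ for some system of order $k$,
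even with exact normalization and $\hs=\smin(A)$.
\end{proposition}

\begin{proof}
Take $\sigma=1$ and $\tau_j=\epsilon^{j/(2k-2)}$ for $0\le j<k$,
so that $\beta=1$ and $\tau_{k-1}=\sqrt\epsilon>\epsilon$.
Let $\eta_{ij}=\theta/\tau_{j-1}$ for $i\le j$,
with $\theta>0$ chosen so that $\Phi_k(N)=2\epsilon$.
Then $\delta=2\sqrt\epsilon\le1/10$, and Theorem~\ref{thm:low} gives a system with
$\smin(A)\ge0.6$, $\re=0$ and $\|r_k\|\ge\epsilon$.

It remains to bound $\theta$.
Put $\ell=\ln(1/\epsilon)>5$ and $c=(1-\epsilon^{1/(k-1)})^{1/2}$.
Since $\Lambda\le2.2\min\{k,\ell\}$,
$$
kc^2\ge k(1-e^{-\ell/k})\ge(1-e^{-1})\min\{k,\ell\}\ge\Lambda/4 .
$$
The vector $\gamma\in\Y_k$ of the preceding proof has $\gamma_j\ge c\tau_{j-1}$,
so $(N\gamma)_i\ge\theta c\,(k-i+1)$. Hence
$$
2\epsilon\ge\|N\gamma\|\ge\theta c\sqrt{k^3/3}\ge\theta k\sqrt{\Lambda/12}.
$$
Using $\smin(A)\ge0.6$ and $j+1\le3k/2$, we conclude that for all $j\le k$
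$$
\theta\le\frac{12\,\epsilon\,\smin(A)}{k\sqrt\Lambda}
\le\frac{18\,\epsilon\,\smin(A)}{(j+1)\sqrt\Lambda}.
$$
The errors therefore satisfy the enlarged threshold.
\end{proof}

In particular, the factor $\sqrt\Lambda$ in~\eqref{eq:rule} cannot be dropped.

\subsection{Sharpness of the bound on the residual gap}

In~\eqref{eq:giv} take $\omega_j=1$ and $c_j=c\in(0,1)$ for all $j$, with $kc^2\ge1$,
and let $\tau_j=(1-c^2)^{j/2}$. Let $n=k+1$ and
$$
b=e_1,\qquad d_j=\frac{\zeta}{\tau_{j-1}}\,e_1,\qquad A=[Q-E_k,\ u_k],
$$
where $\zeta>0$ is small enough for $A$ to be nonsingular.
With exact inner products the algorithm returns $V_{k+1}=I$ and $H_k=Q$, so $\sigma_k=1$.
By~\eqref{eq:exp}, the $j$th entry of $y_k$ is $c\tau_{j-1}$.
Since $\Lambda_k=1+(k-1)c^2\le2kc^2$, the residual gap is
$$
\|E_ky_k\|=kc\,\zeta\ge\sqrt{k\Lambda_k/2}\;\zeta .
$$
This is within a factor $\sqrt2$ of the last bound in Proposition~\ref{prop:gap}.

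\section{Conclusion}

To leading order, the worst-case effect of inexact inner products on the
GMRES residual norm is $\Phi_k(N_k)/\smin(H_k)$.
This gives larger tolerances and stronger conclusions than those of~\cite{GSTT19}.
It also gives a threshold that covers the normalization and can be evaluated
from a lower bound on $\smin(A)$ as the iteration runs.
As in~\cite{GSTT19}, the vector updates and the small least squares problems
were assumed to be exact.
Including their rounding errors, and measuring the savings in practice,
are left for future work.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:W}}

The bound on $\|r_k\|$ follows from $\|V_{k+1}\|^2\le1+f$.
If $t_k=0$, then $r_k=\re=0$ and there is nothing more to prove.
If $f\ge1$, then~\eqref{eq:proj} gives
$\|r_k-\re\|\le\|r_k\|\le\sqrt{1+f}\,\tau_k\le\sqrt2f\tau_k$.

Let $f<1$ and $t_k\ne0$, and let $q$ be a unit vector in the range of $H_k$.
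The vectors $t_k/\tau_k$ and $q$ are orthonormal, so the Gram matrix $S$ of
$r_k/\tau_k$ and $V_{k+1}q$ has eigenvalues $\lambda_1,\lambda_2\in[1-f,1+f]$.
The angle $\vartheta$ between the latter two vectors satisfies
$$
\sin^2\vartheta=\frac{\det S}{S_{11}S_{22}}
\ge\frac{4\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}\ge1-f^2 .
$$
As $q$ is arbitrary, $\|P_kr_k\|\le f\|r_k\|\le\sqrt2f\tau_k$, and
$\|\re\|^2=\|r_k\|^2-\|P_kr_k\|^2\ge(1-f^2)\|r_k\|^2$.
Lastly, $\re=V_{k+1}(\beta e_1-H_ky)$ for some $y$,
so $\|\re\|\ge\sqrt{1-f}\,\tau_k$.

\subsection{Proof of~\eqref{eq:bj}}

The first equation holds because $F_k$ is symmetric, and the second because $\|v_1\|=1$.
Lines~6 and~9 of Algorithm~\ref{alg} give
$w_j^{(i-1)}=\sum_{l=i}^{j+1}h_{lj}v_l$ for $i\le j+1$. Hence
$$
h_{ij}-\eta_{ij}=v_i^Tw_j^{(i-1)}
=\sum_{l=i}^{j+1}(v_i^Tv_l)h_{lj}=h_{ij}+(U_kH_k)_{ij}.
$$
For $i>j+1$, the $(i,j)$ entries of $U_kH_k$ and $N_k$ are both zero.

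\subsection{Proof of Lemma~\ref{lem:Phi}}

The set $\Y_k$ contains the ball of radius $\tau_{k-1}$, which gives the lower bound.
Every $z\in\Y_k$ has $|z_j|\le\tau_{j-1}$, which gives the first upper bound.
For the second, put $a_0=0$ and $a_j=\tau_{j-1}^{-2}$.
This sequence is nondecreasing, so summation by parts yields, for $z\in\Y_k$,
$$
\|D_k^{-1}z\|^2=\sum_{j=1}^k(a_j-a_{j-1})\|z_{j:k}\|^2
\le\sum_{j=1}^k\frac{a_j-a_{j-1}}{a_j}=\Lambda_k .
$$
Thus $\|Mz\|\le\sqrt{\Lambda_k}\,\|MD_k\|$.

\subsection{Proof of Lemma~\ref{lem:tail}}

Fix $j\le k$ and let $\widehat y\in\R^k$ be $y_{j-1}$ padded with zeros,
with $\widehat y=0$ if $j=1$.
The vector $\beta e_1-H_k\widehat y$ has norm $\tau_{j-1}$,
and it is the sum of the orthogonal vectors $t_k$ and $H_k(y_k-\widehat y)$.
Since $\widehat y_{j:k}=0$,
\be\label{eq:tail}
\sigma_k\|(y_k)_{j:k}\|\le\|H_k(y_k-\widehat y)\|=(\tau_{j-1}^2-\tau_k^2)^{1/2}.
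\ee
This proves that $\sigma_ky_k\in\Y_k$.

For the second assertion we may assume $\tau_k>0$.
Every unit vector $x\in\R^{k+1}$ can be written as
$x=\alpha t_k/\tau_k+H_kw$ with $\alpha^2+\|H_kw\|^2=1$.
Put $z=\alpha y_k-\tau_kw$.
Then $\tau_kx=\alpha\beta e_1-H_kz$, so $\tau_kUx=Nz$.
By~\eqref{eq:tail} and the Cauchy--Schwarz inequality,
$$
\sigma_k\|z_{j:k}\|\le|\alpha|\,(\tau_{j-1}^2-\tau_k^2)^{1/2}+\|H_kw\|\,\tau_k\le\tau_{j-1}.
$$
Hence $\sigma_kz\in\Y_k$, and $\tau_k\|Ux\|\le\Phi_k(N)/\sigma_k$.

\subsection{Proof of Lemma~\ref{lem:lance}}

If $z=X\gamma$, then $z_{j:k}$ is the image of $\gamma_{j:k}$ under a trailing
principal submatrix of $X$. This proves necessity.

For sufficiency we use induction on $k$.
Write $z_k=a\gamma_k$ with $|a|\le1$. If $k=1$, take $X=a$.
Otherwise let $\bar a=\sqrt{1-a^2}$ and $\rho=(\gamma_{k-1}^2+\bar a^2\gamma_k^2)^{1/2}$.
Choose $c,s$ with $c^2+s^2=1$ and $c\gamma_{k-1}+s\bar a\gamma_k=\rho$, and let
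$$
Z=\diag\left(I_{k-2},\begin{bmatrix}c&s\bar a\\0&a\end{bmatrix}\right).
$$
Then $\|Z\|\le1$, because $(cx+s\bar ay)^2+a^2y^2\le x^2+y^2$ for all real $x,y$.
The last entry of $Z\gamma$ is $z_k$, and its first $k-1$ entries form the vector
$\gamma'=(\gamma_1,\dots,\gamma_{k-2},\rho)^T$. For $j<k$,
$$
\|\gamma'_{j:k-1}\|^2=\|\gamma_{j:k}\|^2-z_k^2\ge\|z_{j:k-1}\|^2 .
$$
By induction there is an upper triangular $X'$ with $\|X'\|\le1$ and
$X'\gamma'=z_{1:k-1}$. The matrix $X=\diag(X',1)\,Z$ has the required properties.

\end{document}
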